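# Permanent memory of interfaces for interacting quantum hard disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether quantum interference can keep a two-dimensional crystal of interacting particles from melting is hard to decide on small lattices. For quantum hard disks with soft-core interactions, simulations on up to $10\times10$ sites indicate that a particular interface keeps part of its pattern, which classical dynamics erases. Here we prove stronger statements for arbitrarily large $L\times L$ lattices, all interaction strengths and all times. We construct unentangled interface states whose autocorrelation never falls below $1-30/L$, while its classical long-time value is at most $2/L$. At the filling used in the simulations, exact many-body cages span a nonvanishing fraction of the large Hilbert-space fragment as $L\to\infty$. At every density between zero and close packing, this fragment contains exponentially many cages and exponentially many configurations with asymptotically perfect memory. We also give an exact cage for the interface studied numerically.

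## I. Introduction

Local constraints can stabilize interfaces in two-dimensional quantum matter by splitting the configurations into disconnected fragments [1,2]. Protection of this kind also holds for a classical process with the same moves. Memory that survives inside one connected fragment, where the classical process forgets its initial state, needs another explanation.

Many-body cages provide one. They are eigenstates confined to a few configurations by destructive interference [3–6], and they are related to the entangled frozen states of quantum fragmentation [2,7,8]. For purely kinetic models, static or driven, numerical evidence suggests that cages fill a finite fraction of Hilbert space [3,9]. Reference [3] also observes that a cage survives a diagonal perturbation that is constant on its support.

The quantum hard-disk model [10] is a central example. Ballar Trigueros, Naik and Heyl [11] added next-to-nearest-neighbor interactions and simulated three interfaces. Two of them relax, while a crystal with half of a diagonal removed keeps part of its memory. They left open an analytical account of this stability and the question of which initial states possess it.

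Finding a cage does not settle these questions. A configuration generally has only part of its weight on the cage, and the uncontrolled remainder could cancel its contribution to the autocorrelation. We overcome this with a local structure at the lattice edge, which we call a lock. One closed lock freezes a macroscopic region, whatever happens elsewhere. In a configuration with $k$ locks, the component in which all are open has weight $2^{-k}$. For every interaction strength, this gives three results on the autocorrelation $G(t)$ and the spectrum:

1. **Complete retention.** For $L$ divisible by 10, there is an interface configuration, in the same fragment as those of Ref. [11], with $G(t)\ge1-30/L$ at all times.
2. **A finite fraction.** Exact cages span a fraction of that fragment that stays bounded away from zero as $L\to\infty$. For each $\epsilon>0$, so do the configurations with $G(t)\ge1-\epsilon$ at all times.
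3. **All densities.** At each density $0<\eta<1/2$, one fragment contains almost all configurations. For $L$ divisible by 10, it hosts $e^{cL^2}$ exact cages with $c>0$, and as many configurations with $G(t)\ge G(0)-O(\ln L/L)$ at all times.

Section II defines the model, and Section III characterizes the large fragment. Section IV derives the three results, and Section V discusses what remains open. Two counting arguments are given in the appendices.

## II. Model

We consider $M$ hard-core bosons on the sites $(x,y)$, $1\le x,y\le L$, with open boundaries, even $L=2m\ge6$ and density $\eta=M/L^2$. The Hamiltonian is that of Ref. [11],

$$
H=J\sum_{\langle i,j\rangle}\big(P_ia_i^\dagger a_jP_j+\text{h.c.}\big)+\lambda\sum_{\langle\langle i,j\rangle\rangle}n_in_j .\tag{1}
$$

The projector $P_i$ requires the nearest neighbors of $i$ to be empty, and the second sum runs over diagonal pairs. Below, "neighbor" without qualification means nearest neighbor.

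A configuration is a set of occupied sites, no two of which are neighbors. A particle on $i$ can hop to a neighbor $j$ exactly when $i$ is the only occupied neighbor of $j$. Fragments are the classes of configurations connected by hops.

A site is even or odd according to the parity of $x+y$. The perfect crystal $\Lambda$ consists of all even sites. The interfaces of Ref. [11] have $L/2$ vacancies, so their particle number is $M_0=L(L-1)/2$.

For an initial configuration, the autocorrelation of Refs. [10,11] is

$$
G(t)=\frac1{L^2}\sum_i\big\langle(2n_i(t)-1)(2n_i(0)-1)\big\rangle-(2\eta-1)^2
=4\eta(1-\eta)-\frac{4A(t)}{L^2}.\tag{2}
$$

Here $A(t)$ is the mean number of initially occupied sites that are empty at time $t$. The second form follows from particle conservation. At $M=M_0$ we have $G(0)=1-1/L^2$. The classical process used for comparison performs every allowed hop at the same rate.

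## III. Hilbert-space fragmentation

To attribute memory to interference, we must know the fragment of the initial state. Call a set of particles *rigid* if no site has exactly one neighbor in it. Unions of rigid sets are rigid, so every configuration has a largest rigid subset, its *core*. Core particles cannot hop and hops are reversible, so the core is conserved.

The filled diagonals, or snakes, of Refs. [10,11] are rigid. Blocked structures of this kind, and their relation to bootstrap percolation, are known from the classical hard-square lattice gas [12]. We need the following exact statement.

*The $M$-particle configurations with empty core form a single fragment $\mathcal F_M$. It is nonempty exactly when $M\le M_0$.*

A *horizontal crossing* is a chain of particles from the first column to the last, with steps $(1,\pm1)$ or $(2,0)$. Vertical crossings are defined analogously. Three facts hold on any rectangular lattice.

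**(a)** A nonempty rigid set contains both kinds of crossing. Indeed, the site to the right of any member has a second neighbor in the set, which continues the chain. The same holds in the other three directions.

**(b)** A horizontal and a vertical crossing in one configuration have equal parity. Drawn as polygons, they intersect. Each has a particle within $\ell^1$ distance 1 of the intersection point. With opposite parities, these two particles would be neighbors.

**(c)** Every configuration is connected to one on a single sublattice. The even and odd parts of the core are separately rigid, so by (a) and (b) one of them is empty, say the odd part. Move odd particles to even sites for as long as possible. Any remaining odd particles would form a rigid set, so none remain. If the core is empty, either sublattice can be reached.

Now take a coreless configuration, and suppose that every configuration in its fragment has both kinds of crossing. A particle on a horizontal crossing cannot hop horizontally, and likewise for the vertical direction. Each hop therefore leaves a crossing intact, and by (b) the parity of the crossings is conserved. This contradicts (c). Up to a rotation, we can thus reach a configuration with no vertical crossing.

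Call a set of particles *down-closed* if, together with $(x,y)$, it contains any particles at $(x\pm1,y-1)$ and $(x,y-2)$. A down-closed set that avoids the bottom row can be shifted down one step, lowest particles first.

Without a vertical crossing, the smallest down-closed set containing the particles of the top row avoids the bottom row. Shifting it empties the top row. We then apply (c) to the remaining $L\times(L-1)$ lattice. The result is a subset of an image, under the symmetries of the square, of

$$Z=\{(x,y)\in\Lambda:\ y\ge2\},\qquad |Z|=M_0 .$$

All images of $Z$ are connected. Shifting $Z$ down gives its image under $y\to L+1-y$. Shifting only the particles with $x+y\le L$ gives a configuration invariant under $x\leftrightarrow y$. The fragment of $Z$ is thus invariant under both reflections, which generate the symmetry group. A subset follows the same paths if we skip the hops of absent particles.

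Finally, all $M$-particle subsets of $Z$ are connected. Let a particle be at $(x,y)$, and let $(x\pm1,y+1)$ be empty. Shift down all other particles in rows $\le y$, move the particle through $(x\pm1,y)$ to the empty site, and undo the shift. These moves and their inverses connect all subsets of equal size. Subsets of $Z$ are coreless because all their particles can move. This completes the proof.

Appendix A shows that $\mathcal F_M$ contains a fraction tending to one of all configurations at every fixed $\eta<1/2$. The weak-to-strong fragmentation threshold therefore tends to $1/2$, as expected in Ref. [11]. We call $\mathcal F_M$ the large fragment.

There is a simple test for membership. Let $d_j$ be the diagonal $x-y=L-2j$, which has $2j$ sites.

*A configuration on $\Lambda$ is coreless if each of $d_1,\dots,d_m$ contains a site outside the core.*

Consecutive sites of $d_j$ share an odd neighbor whose other neighbors lie on $d_{j-1}$. By induction, the core misses every $d_j$. It then misses the bottom row and is empty by (a). The same test works with the lines $x+y=2j$. It places all three interfaces of Ref. [11] in $\mathcal F_{M_0}$.

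The classical process converges to the uniform distribution on $\mathcal F_M$, with site occupations $\rho_i$. The reflection $x\to L+1-x$ preserves $\mathcal F_M$ and exchanges the sublattices, so $\sum_{i\in\Lambda}\rho_i=M/2$. For an initial configuration $\Lambda\setminus D$ in $\mathcal F_M$, Eq. (2) gives

$$
G_{\rm cl}(\infty)=2\eta(1-2\eta)-\frac4{L^2}\sum_{i\in D}\rho_i .\tag{3}
$$

At $M=M_0$ this implies $|G_{\rm cl}(\infty)|\le2/L$.

## IV. Results and Discussion

### A. The half-diagonal interface

We begin with the stable interface of Ref. [11], taking the removed half of the diagonal to be $(1,1),\dots,(m,m)$. Call this configuration $c_0$. Let $c_1$ and $c_2$ result from moving the particle at $(3,1)$ or at $(1,3)$, respectively, to $(2,2)$. Then

$$
|\Phi\rangle=\big(|c_0\rangle-|c_1\rangle-|c_2\rangle\big)/\sqrt3\tag{4}
$$

is an eigenstate for every $\lambda$ and $L$.

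To see this, note that $c_0$ allows only the hops $(3,1)\to(2,1)$ and $(1,3)\to(1,2)$. The only hop in $c_1$ is $(2,2)\to(2,1)$, and the only hop in $c_2$ is $(2,2)\to(1,2)$. The amplitudes cancel in pairs. The displaced particle has exactly one occupied diagonal neighbor in either position, so the three interaction energies agree.

Starting from $c_0$, the system is therefore found in $\{c_0,c_1,c_2\}$ with probability at least $|\langle\Phi|c_0\rangle|^2=1/3$ at all times. The classical probability tends to $3/|\mathcal F_{M_0}|$. This proves that the interface never equilibrates, but it does not control the remaining weight $2/3$. To bound $G(t)$ we need several independent obstacles to melting.

### B. Locks

A *cell* is the following pattern of five vacancies at the bottom edge. It may be shifted to the right by an even offset $a$ with $0\le a\le L-10$.

```
y=5   ● · ● · ○ · ● · ● ·
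y=4   · ● · ● · ● · ● · ●
y=3   ● · ● · q · ● · ● ·
y=2   · ● · v f ● · ○ · ●
y=1   ● · p g u · ● · ● ·
x=    1 2 3 4 5 6 7 8 9 10
```

In cell coordinates the vacancies are $p=(3,1)$, $v=(4,2)$, $q=(5,3)$, $(8,2)$ and $(5,5)$. The *lock particle* sits on $u=(5,1)$. The sites $g=(4,1)$ and $f=(5,2)$ are odd.

Classically the cell melts, because the following hops are allowed in order:

$$
\begin{aligned}
&(5,1)\to(4,1),\quad(6,2)\to(5,2),\quad(7,1)\to(6,1),\quad(9,1)\to(8,1),\quad(7,3)\to(7,2),\\
&(6,4)\to(6,3),\quad(4,4)\to(5,4),\quad(3,3)\to(4,3),\quad(2,2)\to(3,2),\quad(1,1)\to(2,1).
\end{aligned}
$$

No bottom-row site of a cell belongs to the core.

We call the lock *closed* when its particle is in the state $(|u\rangle-|v\rangle)/\sqrt2$, and *open* for the opposite sign. The closed state is a zero mode of a three-site tree of the type discussed in Refs. [3,9]. The geometry of the cell adds two properties: the two positions have equal interaction energy, and both block the second hop above.

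Let $S$ be a set of cells in disjoint columns. We say that $K\subset\Lambda$ is *locked by* $S$ if:

- **(L1)** In each cell of $S$, the set $K$ contains $(2,2),(6,2),(3,3),(4,4)$ and none of $p,u,v,q$.
- **(L2)** No site has exactly one neighbor in $K$, apart from the sites $f$ of the cells in $S$.

Let $\mathcal H(K,S)$ be the space of states in which $K$ is occupied and every cell of $S$ has $p,q$ empty and its lock closed. All other particles are arbitrary.

*If $K$ is locked by $S$, then $\mathcal H(K,S)$ is invariant under $H$.*

We check each kind of term.

1. A particle of $K$ cannot hop. Its target either has a second neighbor in $K$ or is a site $f$, which neighbors both $u$ and $v$.
2. By (L1), every neighbor of $p,u,v,q$ other than $g$ is adjacent to $K$. These sites are empty, and no particle can enter them. The site $g$ is empty too. Hence nothing can hop onto $p,u,v,q$.
3. The only hops onto $g$ start from $u$ or $v$, and they are the only hops of the lock particle. Their amplitudes cancel.
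4. Every other hop is allowed or forbidden independently of the positions of the lock particles in $S$.
5. On $u$, the only occupied diagonal neighbor of the lock particle is $(6,2)$. On $v$, it is $(3,3)$. The interaction does not distinguish the two positions.

This proves the invariance.

A single cell locks a macroscopic set. Consider the wedge

$$W_a=\{(x,y)\in\Lambda:\ x+y\ge a+2,\ \ x-y\le a+8\}.$$

It is rigid. Odd sites with $x+y=a+1$ or $x-y=a+9$ have two neighbors in it, and every other odd site has all or none of its neighbors in it.

Let $K_a$ be $W_a$ without the five vacancies and $u$. An odd site next to just one of these six sites keeps at least two neighbors in $K_a$. The sites next to more than one are $g$, $f$, $(3,2)$, $(4,3)$ and $(5,4)$. They keep $0,1,2,2,2$ neighbors, respectively. So $K_a$ is locked by its cell. The wedge of one cell avoids the six sites of any other, and hence $K_S=\bigcup_{a\in S}K_a$ is locked by $S$.

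Now take a configuration $|\psi\rangle$ on $\Lambda$ with $k$ cells. Expanding each lock particle gives

$$|\psi\rangle=2^{-k/2}\sum_S|S\rangle ,$$

where $|S\rangle$ has exactly the locks in $S$ closed. These states are orthonormal. Say that $S$ *protects* site $i$ if $|S\rangle\in\mathcal H(K,S)$ for some $K\ni i$ locked by $S$. If a fraction $\varphi_i$ of the $2^k$ subsets protects $i$, then

$$
\langle n_i(t)\rangle\ge\varphi_i\qquad\text{for all }t.\tag{5}
$$

Indeed, let $|\chi\rangle$ be the part of the expansion that protects $i$. Then $n_i|\chi(t)\rangle=|\chi(t)\rangle$ and $\|\chi\|^2=\varphi_i$. The Cauchy–Schwarz inequality gives $\varphi_i=\langle\chi(t)|n_i|\psi(t)\rangle\le\sqrt{\varphi_i\langle n_i(t)\rangle}$.

### C. An interface with complete retention

Let $L$ be divisible by 10, and cover the bottom edge with cells at $a=0,10,\dots,L-10$. This configuration has $L/2$ vacancies, all in the first five rows. It lies in $\mathcal F_{M_0}$ by the test of Sec. III.

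An even site $(x,y)$ lies in $W_a$ exactly when the interval $[x-y+1,\,x+y-1]$ meets the columns $a+1,\dots,a+10$. This interval contains at least $y$ columns of the lattice. For $y\ge6$, the site therefore belongs to at least $y/10$ of the sets $K_a$. It is protected whenever one of those locks is closed, so Eq. (5) yields

$$
\langle n_{(x,y)}(t)\rangle\ge1-2^{-y/10}.\tag{6}
$$

The damage thus decays exponentially with the distance from the interface, uniformly in $t$, $\lambda$ and $L$. Summing over rows gives $A(t)\le\frac L2\big(5+\sum_{y\ge6}2^{-y/10}\big)<7.43L$. With Eqs. (2) and (3), we obtain the first result:

$$
G(t)\ge1-\frac{30}L\quad\text{for all }t\text{ and }\lambda,\qquad|G_{\rm cl}(\infty)|\le\frac2L .\tag{7}
$$

The effect is already substantial at moderate sizes. For $L=20$, there are 145 particles in both sets $K_a$, 43 in one and 2 in neither. Hence $A(t)\le59.75$ and $G(t)\ge0.4$.

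### D. A finite fraction of the large fragment

Stable interfaces are not isolated examples. Fix $k\ge2$ and any even $L>10k$. Place $k$ cells in the last $10k$ columns. Then remove one further particle from each diagonal $d_j$ with $5k<j\le m$, subject to two conditions:

- The vacancy on $d_{5k+1}$ has $x+y>L$.
- No odd boundary site neighbors two of these further vacancies.

Each resulting configuration has $m$ vacancies and passes the test of Sec. III, so it lies in $\mathcal F_{M_0}$.

For uniformly chosen vacancies, the first condition holds with probability $1/2$. Between $d_j$ and $d_{j+1}$ there are two odd boundary sites. Each has one neighbor on $d_j$ and two on $d_{j+1}$. The second condition thus fails with probability at most $\sum_{j>5k}1/[j(j+1)]<1/6$. The number of admissible configurations is therefore at least

$$
\frac13\prod_{j=5k+1}^m2j=\frac{2^m\,m!}{3\cdot2^{5k}(5k)!}.\tag{8}
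$$

The set $Y=\{(x,y)\in\Lambda:\ x-y\le L-10k-2\}$ is rigid, so $K_S\cup Y$ is locked by $S$. For nonempty $S$ it stays locked when the further vacancies are deleted. By the first condition, an odd site next to such a vacancy has all its neighbors in $K_S\cup Y$. In the bulk it loses at most two of four. On the boundary it loses at most one of three.

Every particle in $Y$ is thus protected by every nonempty $S$. Only $5k(5k+1)$ even sites lie outside $Y$, so

$$
G(t)\ge1-2^{1-k}-\frac{1+20k(5k+1)}{L^2}\qquad\text{for all }t\text{ and }\lambda.\tag{9}
$$

When all locks are closed, every particle other than the lock particles belongs to the locked set. At fixed $M$ the invariant space is then one-dimensional. Each configuration counted in Eq. (8) therefore supplies an exact eigenstate, which is a product state apart from $k$ two-site singlets. These eigenstates are mutually orthogonal.

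Appendix B proves the matching upper bound

$$
|\mathcal F_{M_0}|\le C\,2^m\,m!\tag{10}
$$

with an absolute constant $C$. Equations (8)–(10) give the second result. Our lower bound on the fraction is numerically very small, but it is independent of $L$ and $\lambda$.

### E. Arbitrary density

Fix $0<\eta<1/2$ and an integer $\ell$ with $(1-1/\ell)^2>1-2\eta$. The lines $x\pm y\equiv0\pmod{2\ell}$ cut the rest of $\Lambda$ into tilted square tiles of $(\ell-1)^2$ sites. Let $h=\lceil30\log_2L\rceil+2$, and keep the $T$ tiles that lie within $3\le x\le L-2$ and $h\le y\le L-2$.

Start from the interface of Sec. IV C and empty any $n$ of these tiles, where $n/T\to(1-2\eta)/(1-1/\ell)^2$. The density tends to $\eta$, and there are $\binom Tn\ge e^{cL^2}$ choices. Removing particles cannot create a core, so all these configurations lie in the large fragment.

By the count behind Eq. (6), $K_S$ contains every even site with $y\ge h-2$, except for a fraction of subsets $S$ that is at most $L^22^{-(h-2)/10}\le1/L$. For all other $S$, deleting the emptied tiles from $K_S$ preserves (L1) and (L2). The reason is that an odd site touches at most one tile, and then has one, two or four of its four neighbors in it. Equation (5) gives $A(t)\le(h+1)L/2$, and so

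$$
G(t)\ge G(0)-\frac{2(h+1)}L\qquad\text{for all }t\text{ and }\lambda.\tag{11}
$$

Closing all locks again gives one exact eigenstate per configuration. Together with Appendix A, this proves the third result.

The classical process forgets almost all of these patterns. The tiles carry a total stationary occupation $M/2-O(L^2/\ell)$. For a uniform choice of $n$ tiles, $\sum_{i\in D}\rho_i$ therefore has mean $(1-2\eta)M/2+O(L^2/\ell)$ and variance $O(\ell^2L^2)$. By Eq. (3), $G_{\rm cl}(\infty)=O(1/\ell)$ for all but a vanishing fraction of the choices, and $\ell$ can be taken as large as desired.

### F. Further perturbations

The invariance in Sec. IV B needs only two equalities per lock. The hopping amplitudes from $u$ and $v$ to $g$ must agree, and so must the diagonal energies of the two positions. Subject to these, the quantum bounds (7), (9) and (11) hold for arbitrary bond-dependent hopping, potentials and density interactions, including time-dependent ones.

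For example, an interaction $V$ between sites two apart in a row or column contributes $V$ on $u$ and $3V$ on $v$. A uniform potential $2V$ on the bottom row restores the equality. Without such compensation the locks are detuned, and our proof does not apply.

## V. Conclusion and outlook

We have shown that interference stabilizes interfaces of interacting quantum hard disks for all times and in the thermodynamic limit. Within one connected fragment, the quantum autocorrelation of suitable configurations tends to one while the classical value tends to zero. The responsible cages form a finite fraction of the large fragment at $L/2$ vacancies, and they are exponentially numerous at every density below close packing.

Several questions remain open. For the half-diagonal interface we control a weight of $1/3$, and we have not determined the fate of the rest. Our locks use the open edge, and we do not know whether an interacting counterpart exists on a torus. For experiments with Rydberg atoms, it would also be important to find the lifetime of a row of weakly detuned locks.

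## Appendix A: Weight of the large fragment

We show that a uniformly random configuration with $M\le\eta L^2$, where $\eta<1/2$, is coreless with probability tending to one. By symmetry it suffices to exclude an even core. The last step is the standard nucleation argument of bootstrap percolation [12,13].

For $D\subset\Lambda$, define the *closure* $[D]$ by repeating the following rule: if all but one of the neighbors of an odd site are in the set, add the last one. In the bulk this is the Froböse rule [12,14]. If $D$ is the set of empty even sites, the even part of the core is $\Lambda\setminus[D]$.

Call an even site *free* if it and its neighbors are empty. Choose an even $b\ge4$ with $(b-2)^2>2\eta(b+1)^2$. Place $\lfloor L/(b+1)\rfloor^2$ boxes of size $b\times b$, separated by corridors of width one. A positive fraction of the boxes must hold fewer than $(b-2)^2/2$ particles.

Condition on the configuration outside the boxes and on the particle number in each. The boxes are then independent and uniformly distributed. A box below the threshold can have all its particles on interior even sites, which leaves a free site. This has probability at least $2^{-b^2}$. With probability tending to one, there are thus at least $\delta L^2$ free sites, for some $\delta>0$.

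Now condition instead on the odd particles. This fixes the number of free sites. They form a uniform subset of the even sites without an occupied neighbor, and all other even sites are empty. With probability tending to one, $D$ can therefore be coupled to contain a set in which each even site is present independently with probability $\delta$. It suffices to treat this set.

Let $r=\lfloor\sqrt L\rfloor$. A tilted rectangle in the closure grows by a full line whenever the line bordering one of its sides contains a vacancy. Growing from a corner, a given tilted $r\times r$ square is filled by its own vacancies with probability at least

$$\delta\prod_{j\ge1}\big[1-(1-\delta)^j\big]^2>0 .$$

The number of disjoint squares diverges, so one of them is filled with probability tending to one.

Except with probability at most $L^2(1-\delta)^r$, every diagonal segment of $r$ even sites contains a vacancy. The filled square then spreads to all its translates in $\Lambda$ that fit in the lattice. These cover the even sites of the two central columns. The even core has no horizontal crossing, so it is empty by (a).

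## Appendix B: Dimension of the large fragment at $M_0$

We prove Eq. (10) by adapting the rectangles process of bootstrap percolation [13,14] to the open boundary. All constants, and the polynomials written $\mathrm{poly}(s)$, are independent of $L$.

**Droplets.** Two even sites are *linked* if they are diagonal neighbors or lie two apart on one side of the lattice. Two sets *touch* if they overlap or contain linked sites. The neighbors of an odd site are connected by links, and they remain so when one is deleted. Hence closures of connected sets are connected, and a union of mutually nontouching closed sets is closed.

A *droplet* is a nonempty connected closed set. Up to the symmetries of $\Lambda$, the droplets and their weights $w$ are as follows.

| Droplet | Weight |
|---|---|
| Tilted $a\times b$ rectangle without boundary sites | $a+b-1$ |
| Edge triangle $\{x-y\ge2a,\ x+y\le2b\}$, $1\le a<b<m$ | $b-a$ |
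| Corner triangle $\{x+y\le2s\}$ or $\{x-y\ge L-2s\}$, $1\le s<m$ | $s$ |
| $\Lambda$ | $m$ |

To see that the list is complete, take a maximal rectangle inside a droplet other than $\Lambda$, or a maximal triangle if the droplet has a boundary site. Any further linked site would force the whole bordering line into the droplet, contradicting maximality. Each droplet $R$ is the closure of $w(R)$ sites, namely two adjacent sides of a rectangle or a run along one side of the lattice.

Consider a configuration without an odd core whose empty even sites $D$ have closure $R$. Its *deficit* $L^2/2-M$ is at least $w(R)$. For $R=\Lambda$ this is Sec. III. Otherwise, move all even particles outside the core to odd sites, as in (c). Every odd particle then has all its neighbors in $R$, and a direct count gives $|R|-w(R)$ such sites.

We call the configuration a *filling* of $R$ if its deficit equals $w(R)$. Let $N(R)$ be the number of fillings, so that $N(\Lambda)=|\mathcal F_{M_0}|$. Write $s=w(R)$.

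**Splitting.** Suppose that $D$ is disconnected. Start from its components and repeatedly merge two groups whose closures touch. Since $R$ is connected, this continues until one group remains. The last step involves two touching droplets $R_1$ and $R_2$.

Assign each odd particle to the group that contains its neighbors. The two deficits add up to $s$, and each is at least $w(R_i)$. Also $s\le w(R_1)+w(R_2)$, because $R$ is the closure of at most that many sites. The filling therefore *splits* into fillings of $R_1$ and $R_2$, with weights $s-r$ and $r$ for some $r\ge1$.

Given $R_1$ and $r$, there are $O(sr^3)$ choices of $R_2$. It must contain one of the $O(s)$ outside sites linked to $R_1$, and each site lies in $O(r^3)$ droplets of weight $r$. In total there are $\mathrm{poly}(s)$ pairs $(R_1,R_2)$.

**A rough bound.** Tile the lattice with $2\times2$ blocks. At most $s$ blocks have fewer than two particles, and each of them meets $R$, where $|R|\le2s^2$. A full block is even or odd, and full blocks sharing a side have the same parity.

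Group the deficient blocks into clusters through shared sides or corners. Apart from the four corner blocks, a cluster of deficit one is an *isolated vacancy* in a patch of perfect even or odd crystal. For $R\ne\Lambda$ the odd case is impossible, since filling that site would lower the deficit below $s$.

Consider fillings with $s-d$ isolated even vacancies and no isolated odd ones. There are at most $d/2+2$ other clusters. Specify one block in each. Their shapes, their contents and the parities of the adjacent full blocks then allow at most $C^d$ choices. These data and the isolated vacancies determine the filling. The number of such fillings is thus at most

$$
\mathrm{poly}(s)\binom{|R|}{s-d}\frac{(Cs)^d}{\lfloor d/2\rfloor!}.\tag{B1}
$$

Setting $d=s$ shows that only $O(s!)$ fillings have no isolated vacancy. For $s\ge2$, every filling with an isolated even vacancy splits.

We have $|R|\le U=\alpha(s+1)^2$, with $\alpha=1/4$ for rectangles and $\alpha=1/2$ for edge triangles. Insert $\binom{|R|}{s-d}\le(U^s/s!)(s/U)^d$ into Eq. (B1) and sum over $d$. This gives $N(R)\le\mathrm{poly}(s)(\alpha e^2)^ss!$. With $\beta=1.9$,

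$$
\frac{N(R)}{\beta^ss!}\le
\begin{cases}C\,(0.98)^s&\text{for rectangles},\\ C\,2^s&\text{for edge triangles}.\end{cases}\tag{B2}
$$

We will also use

$$
\sum_{2\le r\le s/2}r^42^r\binom sr^{-1}=O(s^{-2}).\tag{B3}
$$

This follows from $\binom sr=\frac{s(s-1)}{r(r-1)}\binom{s-2}{r-2}$ and $\binom{s-2}{r-2}\ge\binom{2r-2}{r-2}\ge3^{r-2}$.

**Edge triangles.** Let $b_s$ be the maximum of $N(R)/(\beta^{w}w!)$ over rectangles and edge triangles of weight $w\le s$. Call a filling of a triangle *regular* if it arises from a filling of a subtriangle of the same type and weight $s-1$ by removing one particle from the remaining line.

For an edge triangle, the irregular fillings number $O(1/s)\,b_{s-1}\beta^ss!$. To see this, label a splitting so that $r\le s/2$, and consider three cases.

- Fillings that do not split contribute $O(s!)$.
- If $R_1$ is a rectangle, Eq. (B2) bounds the contribution by $\mathrm{poly}(s)(0.98)^{s/2}b_{s-1}\beta^ss!$.
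- If $R_1$ is a triangle, it has $r+1$ possible positions, and irregularity requires $r\ge2$. Apply Eq. (B2) to $R_2$ and sum using Eq. (B3).

A regular filling arises from one of two subtriangles, with $s$ choices for the new vacancy. Those arising from an irregular filling thus obey the same bound, up to a constant. The rest arise from a subtriangle of weight $s-2$. It has three possible positions, each with at most $s^2$ choices for the two vacancies. Hence

$$N(R)\le\big[3/\beta^2+O(1/s)\big]\,b_{s-1}\,\beta^ss! .$$

Since $3/\beta^2<1$ and rectangles obey Eq. (B2), the sequence $b_s$ is bounded.

**Corner triangles.** Let $\gamma_s$ be the maximum of $N(R)/(2^ww!)$ over corner triangles of weight $w\le s$. The last line has at most $2s$ sites, so regular fillings number at most $\gamma_{s-1}2^ss!$. Fillings that do not split, or that split without a corner triangle, number at most $\mathrm{poly}(s)\beta^ss!$.

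In the remaining case, one part $R_1$ is the triangle of weight $s-r$ at the same corner. Triangles at one corner are nested, so $R_2$ is a rectangle or an edge triangle.

- If $r=1$, the filling is regular.
- If $r=2$ and $R_2$ is a rectangle, one of its two vacancies lies on the line bordering $R_1$. The filling is again regular.
- If $r=2$ and $R_2$ is an edge triangle, it lies near an end of that line and has $O(1)$ positions. Relative to $\gamma_{s-1}2^ss!$, the contribution is $O(s^{-2})$.
- For $r\ge3$, the relative contribution is $\sum_{r=3}^{s-1}O(sr^3)(\beta/2)^r\binom sr^{-1}=O(s^{-2})$. Here $\binom sr\ge\binom s3$, except in the last two terms, which are exponentially small.

Thus $\gamma_s\le[1+O(s^{-2})]\gamma_{s-1}+\mathrm{poly}(s)(\beta/2)^s$, and $\gamma_s$ is bounded.

**The whole lattice.** Fillings of $\Lambda$ without isolated vacancies number $O(m!)$. Those with an isolated odd vacancy are mirror images of those with an isolated even one, which split. For a splitting with $r\le m/2$, the bounds above give

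$$N(R_1)N(R_2)\le C\,2^mm!\binom mr^{-1}.$$

If $R_1$ is not a corner triangle, there is an additional factor $(\beta/2)^{m/2}$, which outweighs the $\mathrm{poly}(m)$ choices. Otherwise $R_1$ has four possible positions, and $\sum_{1\le r\le m/2}O(mr^3)\binom mr^{-1}=O(1)$ by Eq. (B3). This proves Eq. (10).

## References

[1] F. Balducci, A. Gambassi, A. Lerose, A. Scardicchio and C. Vanoni, Phys. Rev. Lett. **129**, 120601 (2022).

[2] S. Moudgalya and O. I. Motrunich, Phys. Rev. X **12**, 011050 (2022).

[3] T. Ben-Ami, M. Heyl and R. Moessner, arXiv:2504.13086.

[4] T.-L. Tan and Y.-P. Huang, arXiv:2504.07780.

[5] C. Jonay and F. Pollmann, arXiv:2504.20987.

[6] E. Nicolau, M. Ljubotina and M. Serbyn, arXiv:2504.17627.

[7] E. Nicolau, A. M. Marques, R. G. Dias and V. Ahufinger, arXiv:2306.15660.

[8] Z. Zhou, T.-H. Yang and B.-T. Chen, arXiv:2604.05218.

[9] T. Ben-Ami, R. Moessner and M. Heyl, arXiv:2604.13027.

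[10] V. D. Naik, F. Ballar Trigueros and M. Heyl, arXiv:2311.16240.

[11] F. Ballar Trigueros, V. D. Naik and M. Heyl, arXiv:2503.13664.

[12] W. Ertel, K. Froböse and J. Jäckle, J. Chem. Phys. **88**, 5027 (1988); K. Froböse, J. Stat. Phys. **55**, 1285 (1989); J. Jäckle, K. Froböse and D. Knödler, J. Stat. Phys. **63**, 249 (1991).

[13] M. Aizenman and J. L. Lebowitz, J. Phys. A **21**, 3801 (1988); A. E. Holroyd, Probab. Theory Relat. Fields **125**, 195 (2003).

[14] I. Hartarsky and A. Teixeira, arXiv:2404.07903.
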